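\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{mathptmx}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\Ker}{Ker}
\let\phi=\varphi

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title{$g$-vectors of spheres with a cyclic symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Adin proved that, among the rational simplicial polytopes of dimension
$m(p-1)$ with a fixed point free linear action of $\Z/p$, the free sum of $m$
simplices has the smallest $g$-vector. For every odd prime $p$ we show that his
sharp lower bound for $g_k$ holds for all homology spheres of the corresponding
dimension with a free simplicial action of $\Z/p$, provided $k\le m/8$. If no
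edge joins two vertices of one orbit, the bound holds for a proportion of about
$(p-2)/(p-1)$ of all indices $k$. The remaining indices are left open. Both
statements come from a theorem on the generic equivariant Artinian reduction of
the face ring in characteristic $2$. This algebra need not have a Lefschetz
element, but a minimal subspace that loses dimension under multiplication by the
invariant linear forms is killed by a small power of the ideal of the remaining
linear forms. Two theorems of Borsuk--Ulam type then exclude such a subspace.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Delta$ be a \emph{homology sphere} of dimension $d-1$, that is, a
simplicial complex in which the link of each face $F$, the empty face included,
has the integral homology of a sphere of dimension $d-1-|F|$. Every
triangulation of a sphere is an example. The \emph{$h$-vector} of $\Delta$ is
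defined by
$$
h_0+h_1t+\dots+h_dt^d=\sum_{F\in\Delta}t^{|F|}(1-t)^{d-|F|},
$$
and the numbers $g_k=h_k-h_{k-1}$, $1\le k\le d/2$, together with $g_0=1$, form
its \emph{$g$-vector}. Suppose that a group $G$ of prime order $p$ acts
\emph{freely} on $\Delta$. This means that the action is simplicial and that no
nonempty face is $G$-stable. If $d=m(p-1)$, the simplest example is the join
$\Gamma$ of $m$ copies of the boundary of a $(p-1)$-simplex, with $G$ permuting
the vertices of each copy cyclically. Its $h$-vector is given by
$$
c_0+c_1t+\dots+c_dt^d=(1+t+\dots+t^{p-1})^m.
$$
One is led to two questions about an arbitrary $\Delta$ of this dimension with a
free action of $G$:
\begin{enumerate}
\item Is $h_k\ge c_k$ for all $k$?
\item Is $g_k\ge c_k-c_{k-1}$ for all $k\le d/2$?
\end{enumerate}

Both questions go back to Stanley \cite{St87}, who treated $p=2$, and to Adin
\cite{AdT,Ad}, who treated arbitrary $p$. We recall their method. One divides the
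face ring of $\Delta$ by a linear system of parameters that spans a $G$-stable
space. If this space is chosen suitably, every nontrivial character of $G$ occurs
in degree $k$ of the quotient $A$ with multiplicity $(h_k-c_k)/p$. This settles
the first question, even for Cohen--Macaulay complexes. The second question asks
whether these multiplicities increase up to the middle degree, and they do if $A$
has a $G$-invariant Lefschetz element. When $\Delta$ is the boundary of a rational
polytope on which $G$ acts linearly, the associated projective toric variety
supplies such an element. In this way Stanley and Adin answered the second
question affirmatively for these polytopes.

Without symmetry the passage from polytopes to spheres has been accomplished. The
inequalities $g_k\ge0$ hold for homology spheres by work of Adiprasito
\cite{A18}, Papadakis and Petrotou \cite{PP}, and these three authors jointly
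\cite{APP}; see also Karu and Xiao \cite{KX}. However, these proofs need a
generic system of parameters, and an equivariant system is far from generic. For
$p=2$ the second question is a well-known open problem (see the survey \cite{No}),
whose case $k=2$ was solved by Cruickshank, Jackson and Tanigawa \cite{CJT}. For
odd $p$ and $k\ge2$ we know of no earlier bound for spheres beyond what follows
from the $g$-theorem and the congruences $h_k\equiv c_k \pmod p$. Our result is
the following.

\begin{thm}\label{main}
Let $p$ be an odd prime, $d=m(p-1)$, and let $\Delta$ be a homology sphere of
dimension $d-1$ on which $\Z/p$ acts freely. Then
$$
g_k(\Delta)\ \ge\ c_k-c_{k-1}=g_k(\Gamma)
$$
in each of the following cases:
\begin{enumerate}
\item $1\le k\le m/8$;
\item $1\le k\le (p-2)(\lfloor m/2\rfloor-1)+1$, and no edge of $\Delta$ joins
two vertices of the same orbit.
\end{enumerate}
\end{thm}

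The first part has no hypothesis besides the range of $k$, and $\Gamma$ shows that
it is sharp. For fixed $p$ it covers a positive proportion of the indices. The
theorem is nevertheless only a partial answer: we do not reach $k=d/2$, and our
argument says nothing about $p=2$.

The proof takes place in characteristic $2$, where the representations of $G$ are
still semisimple and squares can be exploited as in \cite{PP}. The price is that
Lefschetz elements are lost. For $\Gamma$ itself one has
$A=K[z_1,\dots,z_m]/(z_1^p,\dots,z_m^p)$, and the $2^r$-th power of every linear
form vanishes as soon as $2^r\ge p$. We therefore use the whole space $L$ of
invariant linear forms and prove that $\dim LU\ge\dim U$ for every subspace $U$ of
$A_{k-1}$. In Section \ref{alg} we show that a minimal counterexample $U$ is
killed by a small power of the ideal generated by the nontrivial isotypic
components of $A_1$. It then gives rise to a family of monomials with a small
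shadow, each of which represents a large invariant subcomplex of $\Delta$. In
Section \ref{top} we show that $\Delta$ has no room for such a family.

The facts on face rings that we use without proof are in Stanley \cite{St96}. For
deleted joins and the Borsuk--Ulam theorem the reader may consult Matou\v sek
\cite{Ma}.

\section{Face rings with a cyclic action}\label{alg}

From now on $p$ is an odd prime, $G=\Z/p$, $d=m(p-1)$, and $\Delta$ is a homology
sphere of dimension $d-1$ with a free action of $G$. We label the vertices by
pairs $(v,g)$ with $1\le v\le n$ and $g\in G$, in such a way that $G$ acts by
translation in the second coordinate. No face contains a whole orbit.

Let $\zeta$ be a primitive $p$-th root of unity over $\F_2$, let
$\F=\F_2(\zeta)$, and let $K$ be the field of rational functions over $\F$ in
indeterminates $a_{\chi,i,v}$, where $\chi\in\Z/p$, $1\le i\le m$ and
$1\le v\le n$. The face ring $K[\Delta]$ has one variable $x_{v,g}$ for each
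vertex, and $x_F$ denotes the squarefree monomial of a face $F$. We set
$$
y_{v,\chi}=\sum_{g\in G}\zeta^{\chi g}x_{v,g},\qquad
\theta_{\chi,i}=\sum_{v=1}^n a_{\chi,i,v}\,y_{v,\chi}.
$$
The spaces $W_\chi$ spanned by $y_{1,\chi},\dots,y_{n,\chi}$ are the isotypic
components of $K[\Delta]_1$. We write
$$
z_v=y_{v,0},\qquad L=W_0,\qquad W=\bigoplus_{\chi\neq0}W_\chi.
$$
Thus $W$ consists of the linear forms whose coefficients add up to $0$ on each
orbit. For a set $C$ of vertices and a linear form $\lambda$, let
$\lambda|_C\in K^C$ be the vector of the coefficients of $\lambda$ on $C$. If $F$
is a face, then $W|_F=K^F$.

A \emph{type} is a vector $\nu=(\nu_\chi)_{\chi\in\Z/p}$ of integers with
$0\le\nu_\chi\le m$, and $|\nu|$ is the sum of its entries. Let $\rho_\nu(C)$ be
the rank of the vectors $\theta_{\chi,i}|_C$ with $i\le\nu_\chi$. This is the rank
function of a matroid on the vertex set, and we call $C$
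\emph{$\nu$-independent} if $\rho_\nu(C)=|C|$. Expanding the minors in the
indeterminates, one sees that $\rho_\nu(C)$ is also the largest rank on $C$ of a
list that contains, for each $\chi$, exactly $\nu_\chi$ forms $y_{v,\chi}$.

\begin{lem}\label{rank}
Let $C$ be a set of vertices and $\nu$ a type.
\begin{enumerate}
\item If $\nu_\chi\ge r$ for all $\chi\ne0$, then
$\rho_\nu(C)\ge\min\{r(p-1),\dim W|_C\}$.
\item If $|\nu|\le d\le\dim W|_C$, then $\rho_\nu(C)=|\nu|$.
\end{enumerate}
\end{lem}

\begin{proof}
For $T\subseteq\Z/p$ let $f(T)=\dim\sum_{\chi\in T}W_\chi|_C$. Rado's theorem on
independent transversals \cite{Ra} gives
\begin{equation}\label{rado}
\rho_\nu(C)=\min_T\Bigl(f(T)+\sum_{\chi\notin T}\nu_\chi\Bigr).
\end{equation}
The function $f$ is submodular. It is also invariant under translation, since
multiplying the coordinate $(v,g)$ by $\zeta^g$ carries $W_\chi|_C$ to
$W_{\chi+1}|_C$. We claim that, for every $r\ge0$ and every proper subset $T$ of
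$\Z/p$,
\begin{equation}\label{atom}
f(T)-r|T|\ \ge\ \min\{0,\ \dim W|_C-r(p-1)\}.
\end{equation}
The argument is the one used for atoms of Cayley graphs, as in \cite{Ham}. Among
the proper subsets that minimize $f(T)-r|T|$, choose $T$ of largest size. If $T$
is empty, the minimum is $0$. If $|T|=p-1$, then $T$ is a translate of the set of
nonzero residues, and $f(T)=\dim W|_C$. Suppose that $0<|T|\le p-2$. Choose
distinct $\chi,\psi\notin T$ and set $T'=T+(\psi-\chi)$. Then $T'\neq T$ because
$p$ is prime, and $\psi\notin T\cup T'$. So $T\cup T'$ and $T\cap T'$ are proper
subsets, and by submodularity both are minimizers. This contradicts the choice of
$T$ and proves \eqref{atom}.

For (1) we may assume that $\nu_0=0$ and $\nu_\chi=r$ for $\chi\ne0$. Then it is
enough to consider sets $T$ with $0\notin T$ in \eqref{rado}, and \eqref{atom} is
the desired inequality. For (2) we take $r=m$. Then
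$f(T)\ge m|T|\ge\sum_{\chi\in T}\nu_\chi$ for all proper subsets $T$, and
$f(\Z/p)\ge d\ge|\nu|$.
\end{proof}

Let $\Theta$ be the sequence of the $d$ forms $\theta_{\chi,i}$ with $\chi\ne0$.
By Lemma \ref{rank}(1) it has rank $|F|$ on each face $F$, so it is a linear
system of parameters. The algebra
$$
A=K[\Delta]/(\Theta)
$$
is spanned by the monomials $x_F$, and $\dim A_k=h_k$. It is Gorenstein: $A_d\cong
K$, and the pairings $A_k\times A_{d-k}\to A_d$ are perfect. The next lemma is the
computation of Stanley and Adin mentioned in the introduction.

\begin{lem}\label{char}
Each nontrivial character of $G$ occurs in $A_k$ with multiplicity $(h_k-c_k)/p$.
\end{lem}

\begin{proof}
As $p$ is invertible in $K$ and $\zeta\in K$, we can identify the representations
of $G$ over $K$ with those over the complex numbers and use their characters. A
monomial fixed by $G$ has a $G$-stable support, so $G$ permutes the monomials of
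positive degree freely. Hence the graded character of $K[\Delta]$ has the value
$1$ at each $g\ne0$. The regular sequence $\Theta$ consists of eigenvectors of
$g$, and each nontrivial $p$-th root of unity occurs $m$ times as an eigenvalue.
So the graded character of $A$ has the value $(1+t+\dots+t^{p-1})^m$ at $g$. At
$g=0$ its value is $\sum h_kt^k$, and the orthogonality relations finish the
proof.
\end{proof}

Call a subspace $U\subseteq A_j$ \emph{deficient} if $\dim LU<\dim U$, and
\emph{critical} if it is deficient and has no deficient proper subspace.
(Deficient subspaces are the obstructions that appear in the theory of
noncommutative rank \cite{FR}.) Multiplication by $L$ preserves the isotypic
components of $A$. So Lemma \ref{char} shows:
\begin{equation}\label{goal}
\text{if $g_k<c_k-c_{k-1}$, then $A_{k-1}$ contains a critical subspace.}
\end{equation}
Our main algebraic result describes critical subspaces.

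\begin{thm}\label{algthm}
Let $1\le k\le d/2$, and suppose that $U\subseteq A_{k-1}$ is critical.
\begin{enumerate}
\item If $2k\le m$, then $W^{(2p-3)k+1}\,U=0$.
\item If no edge joins two vertices of the same orbit, then
$k>(p-2)(\lfloor m/2\rfloor-1)+1$.
\end{enumerate}
\end{thm}

The proof rests on two lemmas. The first uses only the duality of $A$.

\begin{lem}\label{iso}
Let $1\le k\le d/2$, and let $U\subseteq A_{k-1}$ be critical.
\begin{enumerate}
\item If $w\in A$ is homogeneous and $wU\neq0$, then $wU$ is deficient.
\item One has $uu'L=0$ for all $u,u'\in U$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $N$ be a proper subspace of $U$, and let $\phi$ be a linear map defined on
$LU$ that vanishes on $LN$. Since $N$ is not deficient,
\begin{equation}\label{quot}
\dim\phi(LU)\le\dim LU-\dim LN<\dim U-\dim N.
\end{equation}
For (1) let $\phi$ be multiplication by $w$ and $N=\{u\in U:wu=0\}$.

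For (2) fix $w\in A_{d-2k+1}$ and identify $A_d$ with $K$. Set
$$
N=\{u\in U: uu'zw=0\text{ for all }u'\in U,\ z\in L\},
$$
and let $\phi:LU\to U^*$ send $x$ to the functional $u'\mapsto xu'w$. Then $\phi$
vanishes on $LN$. Since the product is commutative, the common kernel of the
functionals in $\phi(LU)$ is exactly $N$, whence $\dim\phi(LU)=\dim U-\dim N$. By
\eqref{quot} this forces $N=U$. Thus $uu'zw=0$ for all $w\in A_{d-2k+1}$, and
$uu'z=0$ by duality.
\end{proof}

Let $K^2$ be the subfield of squares of $K$. Since $\F$ is perfect, $K^2$ contains
$\F$, and the squarefree monomials in the $a_{\chi,i,v}$ form a basis of $K$ over
$K^2$. The standard Frobenius splitting of the face ring is the additive map
$$
\Phi:K^2[\Delta]\to K[\Delta],\qquad
\sum_\gamma b_\gamma x^\gamma\ \mapsto\ \sum_\gamma b_{2\gamma}^{1/2}x^\gamma .
$$
It satisfies $\Phi(f^2s)=f\,\Phi(s)$ for $f\in K[\Delta]$ and $s\in K^2[\Delta]$.
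By a \emph{full product} we mean a product of $d+1$ forms $y_{v,\chi}$,
repetitions allowed, in which $\chi=0$ occurs once and each $\chi\neq0$ occurs $m$
times. The next lemma is an equivariant form of the anisotropy argument of
Papadakis and Petrotou \cite{PP}. The role of the Frobenius map in such arguments
is studied in \cite{AKOPP}.

\begin{lem}\label{frob}
Let $u\in A$ with $u^2L=0$. Then $u\,\Phi(\Lambda\mu)=0$ in $A$ for every full
product $\Lambda$ and every monomial $\mu$.
\end{lem}

\begin{proof}
Represent $u$ by an element of $K[\Delta]$, and let $z$ be the factor of $\Lambda$
with $\chi=0$. Then $u^2z\in(\Theta)$. We multiply by the product $\Pi$ of all
members of $\Theta$ and obtain
$$
u^2z\,\Pi=\sum_{\theta\in\Theta}\theta^2s_\theta,\qquad s_\theta\in K[\Delta].
$$
Expand both sides in the basis of $K$ over $K^2$ given above. The elements $u^2$,
$z$ and $\theta^2$ lie in $K^2[\Delta]$. Moreover, $\Pi$ is the sum of the terms
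$$
\prod_{\chi\ne0,\ i}a_{\chi,i,v(\chi,i)}\ \cdot\prod_{\chi\neq0,\ i}y_{v(\chi,i),\chi}
$$
over all choices of the indices $v(\chi,i)$, and different choices give different
basis elements. The component of a suitable basis element therefore reads
$u^2\Lambda=\sum\theta^2s'_\theta$ with $s'_\theta\in K^2[\Delta]$. Multiplying by
$\mu$ and applying $\Phi$ yields
$u\,\Phi(\Lambda\mu)=\sum\theta\,\Phi(s'_\theta\mu)\in(\Theta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{algthm}]
Let $u\in U$. By Lemma \ref{iso}(2) we have $u^2L=0$, so Lemma \ref{frob} applies
to $u$. Set $D=d-2k+1$.

(1) Fix $\chi\ne0$, and let $\nu$ be the type with $\nu_0=1$, $\nu_\chi=m-2k$ and
$\nu_\psi=m$ for all other $\psi$. Then $|\nu|=D\le d$.

We first show that $uW_\chi^kx_F=0$ for each $\nu$-independent face $F$ with
$|F|=D$. There is a list $\lambda_1,\dots,\lambda_D$, containing $\nu_\psi$ forms
$y_{v,\psi}$ for each $\psi$, whose coefficient matrix on $F$ has a determinant
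$\delta\ne0$. The only monomial of degree $D$ whose product with $x_F$ is a square
is $x_F$. Its coefficient in $\lambda_1\cdots\lambda_D$ is the permanent of that
matrix, which equals $\delta$ in characteristic $2$. Now let
$y=y_{v_1,\chi}\cdots y_{v_k,\chi}$. Then $\Lambda=y^2\lambda_1\cdots\lambda_D$ is
a full product and $\Phi(\Lambda x_F)=\delta^{1/2}yx_F$. Hence $uyx_F=0$.

Next let $F$ be a $\nu$-independent face with $|F|<D$, and let $y\in W$. We claim
that in $A$ the element $yx_F$ is a linear combination of monomials $x_{F'}$, where
$F'$ is a $\nu$-independent face with $|F'|=|F|+1$. Let $C$ be the closure of $F$ in
the matroid $\rho_\nu$. Since $\rho_\nu(C)=|F|<|\nu|$, Lemma \ref{rank}(2) shows
that $\dim W|_C<d$. By Lemma \ref{rank}(1) the restriction of $\Theta$ to $C$ then
spans $W|_C$. So, modulo $\Theta$, the form $y$ is a combination of variables that
belong to vertices outside $C$. Adding such a vertex to $F$ gives a
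$\nu$-independent set, and the claim follows.

By Lemma \ref{rank}(1), every face with $(p-1)(m-2k)$ vertices is
$\nu$-independent. Set
$$
e=D-(p-1)(m-2k)=2k(p-2)+1.
$$
Applying the claim $e$ times, we see that $W^eA_{D-e}$ lies in the span of the
monomials $x_F$ of the $\nu$-independent faces with $D$ vertices. Therefore
$uW_\chi^kW^eA_{D-e}=0$. This product has degree $(k-1)+k+D=d$, and so
$uW_\chi^kW^e=0$ by duality.

Finally, $k+e=(2p-3)k+1>(p-1)(k-1)$. So among any $k+e$ forms $y_{v,\chi}$ with
$\chi\ne0$ there are $k$ with the same $\chi$. This proves (1).

(2) Now the product of two different variables from one orbit is zero. Hence
\begin{equation}\label{avg}
y_{v,\psi}\,y_{v,\psi'}=y_{v,\chi}^2\quad\text{if }\psi+\psi'=2\chi,
\qquad\text{and}\qquad y_{v,\psi}\,x_{v,g}=\zeta^{\psi g}x_{v,g}^2.
\end{equation}
Suppose that $k\le(p-2)(\lfloor m/2\rfloor-1)+1$; in particular $m\ge2$. Let
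$\chi_1,\dots,\chi_k\in\Z/p$ be arbitrary. We show that one can write
$2\chi_j=\psi_j+\psi_j'$ for $j=1,\dots,k$ with nonzero residues $\psi_j,\psi'_j$
in such a way that no residue is used more than $m$ times.

By a theorem of M.~Hall \cite{Hal}, if $b_1,\dots,b_p\in\Z/p$ have sum $0$, then
there are two enumerations $(\psi_j)$ and $(\psi_j')$ of $\Z/p$ with
$\psi_j+\psi_j'=b_j$. Translating them in opposite directions, we may assume that
$\psi_p=0$. Then at most one of the first $p-1$ pairs involves the residue $0$. As
$b_1,\dots,b_{p-1}$ can be prescribed freely, we can split all but at most one of
any $p-1$ or fewer given elements into two nonzero summands, using each residue at
most twice. After $\lfloor m/2\rfloor-1$ such rounds at most one of the elements
$2\chi_j$ is left. Since $p\ge3$, it too is a sum of two nonzero residues.
Altogether no residue has been used more than $m$ times.

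Let $y=y_{v_1,\chi_1}\cdots y_{v_k,\chi_k}$, and let $\mu$ be a monomial of degree
$D$. We complete the $2k$ factors $y_{v_j,\psi_j}$, $y_{v_j,\psi_j'}$ to a full
product $\Lambda$, taking one further factor from the orbit of each of the $D$
variables of $\mu$. By \eqref{avg}, $\Lambda\mu$ is a nonzero scalar multiple of
$(y\mu)^2$. So $uy\mu=0$. The products $y\mu$ span $A_{d-k+1}$, and therefore
$u=0$. Thus $U=0$, which is impossible for a deficient subspace.
\end{proof}

\section{Spheres with a cyclic action}\label{top}

The second part of Theorem \ref{main} follows from \eqref{goal} and Theorem
\ref{algthm}(2). For the first part we must understand the elements of $A$ that are
killed by $W$. By duality they are the linear functionals on
$$
B=A/WA=K[\Delta]/(W).
$$
Modulo $W$ all variables $x_{v,g}$ of an orbit are equal to $z_v$, since $p$ is odd.
So $B$ is the quotient of $K[z_1,\dots,z_n]$ by a monomial ideal. For
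$\alpha\in\N^n$ let $E_\alpha$ be the simplicial complex of all sets of vertices
that have at most $\alpha_v$ elements in the $v$-th orbit, for each $v$. Then
$z^\alpha\ne0$ in $B$ if and only if $E_\alpha\subseteq\Delta$. Let $\cM$ be the set
of these $\alpha$. It is closed under lowering coordinates, and its members satisfy
$\alpha_v\le p-1$. For $\alpha\in\cM$ the complex $E_\alpha$ is a $G$-stable join of
proper skeleta of simplices. Its reduced homology is nonzero in degree $|\alpha|-1$
and vanishes in all other degrees, where $|\alpha|=\sum\alpha_v$.

We need the following cohomological form of the Borsuk--Ulam theorem, in the spirit
of Dold \cite{Do}. It is standard, but the proof is short.

\begin{lem}\label{bu}
Let $S$ be a homology sphere of dimension $N-1$ with a simplicial action of a group
$H$ of prime order $q$. Let $E$ and $X$ be disjoint $H$-stable subpolyhedra such that
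the action is free outside $E$. Suppose that $1\le e<N$, that
$\widetilde H^j(E;\F_q)=0$ for $j<e-1$, and that $\widetilde H^j(X;\F_q)=0$ for
$j<e'-1$. Then $e+e'\le N$.
\end{lem}

\begin{proof}
All coefficients are in $\F_q$ unless indicated. Set $c=N-e\ge1$ and $Y=S\setminus E$,
and suppose that $e'>c$. By Alexander duality $H^j(Y)=0$ for $j\ge c$. The space $Y/H$
has the homotopy type of a finite complex. Let $j$ be the largest degree with
$H^j(Y/H)\ne0$. Every finite $\F_q[H]$-module has a filtration with trivial
quotients, and so the cohomology of $Y/H$ in degree $j+1$ vanishes for all such local
coefficients. Hence $H^j(Y)=H^j(Y/H;\F_q[H])$ maps onto $H^j(Y/H)$. It follows that
$j<c$, and $H^c(Y/H)=0$.

On the other hand, $\widetilde H^j(X)=0$ for $j<c$. By the Serre spectral sequence the
map $H^c(BH)\to H^c(X/H)$ is injective. It factors through $H^c(Y/H)=0$, although
$H^c(BH)\ne0$. This is a contradiction.
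\end{proof}

We apply the lemma twice, once to the given action and once to the action of $\Z/2$
that underlies the van Kampen--Flores theorem.

\begin{cor}\label{room}
Let $\alpha,\beta\in\cM$.
\begin{enumerate}
\item If $\alpha$ and $\beta$ have disjoint supports, then $|\alpha|+|\beta|\le d$.
\item One has $\sum_v\min\{2\alpha_v,\,p-1\}\le d$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) The case $\alpha=0$ is clear. If $|\alpha|=d$, then $E_\alpha$ carries a nonzero
cycle of top dimension, so $E_\alpha=\Delta$ and $\beta=0$. In all other cases we use
Lemma \ref{bu} with $S=\Delta$, $E=E_\alpha$ and $X=E_\beta$.

(2) Set $r_v=\min\{\alpha_v,(p-1)/2\}$. For each $v$ with $r_v>0$ choose $2r_v+1$
vertices in the $v$-th orbit, and let $Z_v$ be the complex of their subsets with at most
$r_v$ elements. The join $Z$ of the $Z_v$ is a subcomplex of $E_\alpha$. The deleted join
of $Z_v$ is a sphere of dimension $2r_v-1$, and the deleted join of a join is the join of
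the deleted joins \cite[Sections 5.5 and 5.6]{Ma}. So the deleted join $X$ of $Z$ is a
sphere of dimension $2\sum r_v-1$.

Let $\Z/2$ act on the homology sphere $S=\Delta*\Delta$ by exchanging the factors. The
fixed point set $E$ is homeomorphic to $\Delta$ and disjoint from $X$. Lemma \ref{bu} gives
$d+2\sum r_v\le2d$.
\end{proof}

The \emph{shadow} $\partial\cF$ of a set $\cF\subseteq\N^n$ consists of all vectors in
$\N^n$ that arise from a member of $\cF$ by lowering one coordinate by $1$. The next lemma
plays the part that Katona's theorem on shadows of intersecting families \cite{Ka} plays for
sets.

\begin{lem}\label{shadow}
Let $0\le s<d/4$, and let $\cF\subseteq\cM$ be a set of vectors $\beta$ with $|\beta|=d-s$.
Then $|\partial\cF|\ge|\cF|$.
\end{lem}

\begin{proof}
We may assume that $\cF$ is not empty, and fix $\alpha\in\cF$. Let $I$ be the set of all $v$
with $2\alpha_v\ge p-1$, and set $\sigma=\sum_{v\notin I}\alpha_v$. By Corollary
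\ref{room}(2),
\begin{equation}\label{big}
|I|(p-1)+2\sigma\le d.
\end{equation}
Let $\beta\in\cF$. We apply Corollary \ref{room}(1) to the restriction of $\alpha$ to $I$ and
the restriction of $\beta$ to the complement of $I$. This gives
$\sum_{v\notin I}\beta_v\le s+\sigma$. Together with \eqref{big} we obtain
$$
\sum_{v\in I}\beta_v\ \ge\ d-2s-\sigma\ >\ \frac d2-\sigma\ \ge\ \frac{|I|(p-1)}2 .
$$
So the restriction of $\beta$ to $I$ lies strictly above the middle rank of the poset
$\{0,\dots,p-1\}^I$. This product of chains has a decomposition into saturated chains that
are symmetric about the middle rank \cite{BTK}. Replace the restriction of $\beta$ to $I$ by
the element just below it in its chain, and keep the other coordinates. This defines an
injective map $\cF\to\partial\cF$.
\end{proof}

\begin{cor}\label{hall}
If $1\le k\le m/8$, then $\dim LU\ge\dim U$ for every subspace $U$ of $A_{k-1}$.
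\end{cor}

\begin{proof}
Otherwise $A_{k-1}$ contains a critical subspace $U$. Let $w$ be a product of forms
$y_{v,\chi}$ with $\chi\ne0$ that has the largest possible degree subject to $wU\ne0$; the
empty product is allowed. By Theorem \ref{algthm}(1) this degree is at most $(2p-3)k$. Thus
$U'=wU$ lies in $A_s$ for some
$$
s\le(k-1)+(2p-3)k=2(p-1)k-1<\frac d4 .
$$
The space $U'$ is deficient by Lemma \ref{iso}(1), and $WU'=0$ by the choice of $w$.

The pairing of $A$ identifies $U'$ with a subspace of $(B_{d-s})^*$, and $LU'$ with a subspace
of $(B_{d-s-1})^*$. Let $\varepsilon_\beta$, $\beta\in\cM$, be the basis dual to the monomials
$z^\beta$. Multiplication by $z_v$ sends $\varepsilon_\beta$ to $\varepsilon_{\beta-e_v}$ if
$\beta_v>0$, and to $0$ otherwise; here $e_v$ is the $v$-th unit vector. Order $\N^n$
lexicographically, and let $\cF$ be the set of leading exponents of the nonzero elements of
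$U'$. Then $|\cF|=\dim U'$. If $u\in U'$ has leading exponent $\beta$ and $\beta_v>0$, then
$z_vu$ has leading exponent $\beta-e_v$. Therefore
$$
|\partial\cF|\le\dim LU'<\dim U'=|\cF|,
$$
contrary to Lemma \ref{shadow}.
\end{proof}

In view of \eqref{goal}, Corollary \ref{hall} proves the first part of Theorem \ref{main}.

\begin{rem}
For $p=3$ the condition $d=m(p-1)$ is automatic: the Euler characteristic of $\Delta$ is
divisible by $3$, so $d$ is even. Thus the $g$-numbers of any homology sphere with a free action
of $\Z/3$ are bounded below by the coefficients of $(1-t)(1+t+t^2)^{d/2}$ for all $k\le d/16$.

For every odd $p$ the theorem also adds something for polytopes. It applies to combinatorial
automorphisms of the boundary complex, whether or not they are induced by a linear map.
\end{rem}

We end with an application to lattice polytopes. Its point is that the triangulation is not
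required to be regular.

\begin{cor}
Let $P$ be a reflexive polytope of dimension $d$ that is invariant under a lattice automorphism
of odd prime order $p$ without nonzero fixed vectors. Suppose that the boundary of $P$ has an
invariant unimodular triangulation. Then $d=m(p-1)$ for some integer $m$, and the Ehrhart
$h^*$-vector of $P$ satisfies $h^*_k-h^*_{k-1}\ge c_k-c_{k-1}$ for $1\le k\le m/8$.
\end{cor}

\begin{proof}
The automorphism makes $\mathbb{Q}^d$ a vector space over the $p$-th cyclotomic field, so $p-1$
divides $d$. It acts freely on the triangulation $\Delta$ of the boundary. Since $P$ is
reflexive, the cone over $\Delta$ with apex $0$ is a unimodular triangulation of $P$. By a
theorem of Betke and McMullen \cite{BM}, the $h^*$-vector of $P$ is the $h$-vector of this cone,
which is the $h$-vector of $\Delta$. Now apply Theorem \ref{main}.
\end{proof}

\end{document}
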